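\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\F}{\mathbb{F}}

\title{The Erd\H{o}s--Falconer problem for cubic distances, Galois conjugation,
and a short proof of a theorem of Iosevich and Koh}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Iosevich and Koh that a subset of
$\F_q^d$, $q$ prime, with at least $Cq^{\frac{d+1}{2}}$ elements determines
every cubic distance, and, when $d=2$, every distance of any fixed degree.
One argument covers all degrees, dimensions and frequencies. Galois
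conjugation of a Fourier coefficient of a sphere only changes the radius.
By a principle of Hooley, it is therefore enough to bound the mean square over
the radii, which is done by Plancherel's theorem. We quote Weil's bound in one
variable and the general structure theorem for exponential sums. No Gauss
sums, Kloosterman sums, Newton polyhedra or smoothness conditions appear.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The distance problem}

Erd\H{o}s (\cite{E46}) asked how few distances a set of $N$ points in
Euclidean space can determine. To pose the question over the field $\F_q$ with
$q$ elements, fix integers $n,d\ge 2$ and write
$$ \|x\|_n=x_1^n+\dots+x_d^n, \qquad
\Delta_n(E)=\{\|x-y\|_n: x,y\in E\} $$
for $x\in\F_q^d$ and $E\subset\F_q^d$. We want to know how large $E$ must be
to force $\Delta_n(E)=\F_q$. Throughout, $q$ is a prime. The notation
$X\lesssim Y$ means that $X\le CY$ with $C$ depending only on $n$ and $d$, and
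$X\approx Y$ means that $X\lesssim Y\lesssim X$.

An example shows what to expect. Let $n=3$ and $d=2k+1$. A greedy choice gives
a set $A\subset\F_q$ with $\#A\ge q/7$ in which no difference is a cube root of
unity. The set
$$ \{(s_1,-s_1,\dots,s_k,-s_k,a): s_1,\dots,s_k\in\F_q,\ a\in A\} $$
has at least $\frac17 q^{\frac{d+1}{2}}$ elements and misses the distance $1$.
This is the cubic version of an example in \cite{HIKR11}. Iosevich and Koh
(\cite{IK06}) showed that a large constant multiple of $q^{\frac{d+1}{2}}$
points is enough. The purpose of this paper is to give a simpler proof of
their theorem.

\section{Previous results}

The distance problem over finite fields was first studied by Bourgain, Katz
and Tao (\cite{BKT04}). Iosevich and Rudnev (\cite{IR07}) proved that
$\Delta_2(E)=\F_q$ when $\#E\ge Cq^{\frac{d+1}{2}}$. They reduced the problem
to a bound for the Fourier transform of a sphere, which for $n=2$ is a
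Kloosterman or Sali\'e sum. Their result was extended as follows.

\begin{theorem}[Iosevich and Koh, \cite{IK06}] \label{ik}
Assume either that $n=3$ and $q\equiv 1 \pmod 3$, or that $d=2$. If
$E\subset\F_q^d$ and $\#E\ge Cq^{\frac{d+1}{2}}$, with $C$ large enough, then
$\Delta_n(E)=\F_q$.
\end{theorem}

Here too the whole difficulty is the Fourier transform of the sphere. For
$n=3$, the argument of \cite{IK06} treats the vanishing coordinates of the
frequency with Gauss sums and the others with an identity of Duke and Iwaniec
(\cite{DI93}). It then applies the Newton polyhedron estimate of Adolphson and
Sperber (\cite{AS89}). For $d=2$ there is a separate argument, based on the
work of Denef and Loeser (\cite{DL91}). Both estimates have a nondegeneracy
hypothesis, and at some frequencies it fails; see Remark \ref{degenerate}.

Koh and Shen (\cite{KS12}, Corollary 3.2) obtained the result for all $n$ and
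$d$. They quote the Fourier bound itself from Cochrane's notes (\cite{Co94},
Example 4.4.19), and describe its proof as cohomological. We have not seen
those notes. In Section 4 of \cite{KS12} they also show that Weil's bound and
a mean square over the radii give a positive proportion of the distances. When
$d=2$ the sphere is a curve, and one can instead check its irreducibility and
use the Bombieri--Weil bound (\cite{Bo66}); compare \cite{Vu08}.

Our proof uses a principle due to Hooley (\cite{Ho82}): because Deligne's
weights are integers and are unchanged by Galois conjugation, a mean square
bound valid over all extension fields gives a pointwise bound. The closest
application we know is that of Browning and Heath-Brown (\cite{BH09},
Section 3) to cubic exponential sums. There the mean square is obtained by
finding the singular loci in a family of hypersurfaces and estimating the
number of points on each member.

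What we add is the observation that for spheres no such geometry is needed.
By homogeneity, Galois conjugation changes the radius and leaves the frequency
alone. The mean square that Hooley's principle requires is then the easy one
over the radii. Thus the computation which gives a positive proportion of the
distances in \cite{KS12} gives all of them. We prove the form of Hooley's
principle that we use.

The proof is not elementary, since it depends on Deligne's theorem, as the
estimates of \cite{AS89} and \cite{DL91} do. However, we need that theorem
only in the form of Theorem \ref{structure}, which holds for every polynomial,
including the zero polynomial, and by itself asserts no cancellation.

\section{Main results}

\subsection{Distances in one set}

We prove Theorem \ref{ik} in the following form, which contains both of its
cases. The statements in this section are known (\cite{IK06}, \cite{KS12});
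our contribution is the proof.

\begin{theorem} \label{main}
Let $n,d\ge 2$. There is a constant $C=C(n,d)$ such that for every prime $q$
and every $E\subset\F_q^d$ with $\#E\ge Cq^{\frac{d+1}{2}}$, we have
$\Delta_n(E)=\F_q$.
\end{theorem}

In particular, $\#\Delta_n(E)\approx(\#E)^{\frac{2}{d+1}}$ whenever
$Cq^{\frac{d+1}{2}}\le\#E\lesssim q^{\frac{d+1}{2}}$.

\subsection{Incidences and distances between two sets}

The same proof gives the incidence bound of \cite{IK06} and its consequence
for pairs of sets.

\begin{theorem} \label{incidence}
Let $E,F\subset\F_q^d$ and $j\in\F_q^*$. Then
$$ \left|\#\{(x,y)\in E\times F:\|x-y\|_n=j\}-q^{-1}\,\#E\cdot\#F\right|
\lesssim q^{\frac{d-1}{2}}\sqrt{\#E\cdot\#F}. $$
\end{theorem}

\begin{corollary} \label{twosets}
If $\#E\cdot\#F\ge Cq^{d+1}$, with $C=C(n,d)$ large enough, then every
$j\in\F_q^*$ is of the form $\|x-y\|_n$ with $x\in E$ and $y\in F$.
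\end{corollary}

\section{Fourier analytic preliminaries}

Put $\chi(s)=e^{2\pi i s/q}$ for $s\in\F_q$. For $f:\F_q^d\to\mathbb{C}$ we
write
$$ \widehat f(m)=q^{-d}\sum_{x\in\F_q^d}\chi(-x\cdot m)f(x). $$
The inversion and Plancherel formulas then read
$$ f(x)=\sum_m\chi(x\cdot m)\widehat f(m), \qquad
\sum_m|\widehat f(m)|^2=q^{-d}\sum_x|f(x)|^2. $$
Sets are identified with their characteristic functions, and $\delta$ is the
characteristic function of the origin.

For $r\ge1$, let $\chi_r=\chi\circ\mathrm{Tr}_{\F_{q^r}/\F_q}$. This is a
nontrivial additive character of $\F_{q^r}$, so for any
$h:\F_{q^r}\to\mathbb{C}$ we have the Plancherel formula
\begin{equation} \label{plancherel}
\sum_{u\in\F_{q^r}}\Big|\sum_{t\in\F_{q^r}}\chi_r(-tu)h(t)\Big|^2
=q^r\sum_{t\in\F_{q^r}}|h(t)|^2.
\end{equation}

\section{Proof of Theorem \ref{main}}

Let $S_j=\{x\in\F_q^d:\|x\|_n=j\}$. Everything follows from the next estimate,
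which is proved in Section \ref{decayproof}.

\begin{theorem} \label{decay}
For every $j\in\F_q^*$ and every $m\in\F_q^d$,
$$ \big|\widehat{S}_j(m)-q^{-1}\delta(m)\big|\lesssim q^{-\frac{d+1}{2}}. $$
\end{theorem}

The deduction of Theorem \ref{main} is that of \cite{IR07}. Let $j\ne0$. By
Fourier inversion, the number of pairs in $E\times E$ at distance $j$ is
$$ \nu(j)=\sum_{x,y}E(x)E(y)S_j(x-y)
=q^{2d}\sum_m|\widehat E(m)|^2\,\widehat{S}_j(m). $$
Since $\widehat E(0)=q^{-d}\#E$, Theorem \ref{decay} and Plancherel's formula
give
$$ \big|\nu(j)-q^{-1}(\#E)^2\big|
\lesssim q^{2d}q^{-\frac{d+1}{2}}\sum_m|\widehat E(m)|^2
=q^{\frac{d-1}{2}}\,\#E. $$
Hence $\nu(j)>0$ if $\#E\ge Cq^{\frac{d+1}{2}}$ and $C$ is large enough. The
distance $0$ is obtained by taking $x=y$. \qed

\section{Proof of Theorem \ref{decay}} \label{decayproof}

We quote two standard results. The first is Weil's bound (\cite{LN97},
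Theorem 5.38).

\begin{theorem} \label{weil}
If $g\in\F_{q^r}[s]$ has degree $n$ and $q\nmid n$, then
$$ \Big|\sum_{s\in\F_{q^r}}\chi_r(g(s))\Big|\le(n-1)q^{r/2}. $$
\end{theorem}

The second is the structure theorem for exponential sums; see \cite{Ka80},
Section 2.2, in particular Theorems 2.2.2 and 2.2.3. The expansion is due to
Dwork and Grothendieck, part (a) to Bombieri (\cite{Bo78}), and part (b) to
Deligne (\cite{De80}).

\begin{theorem} \label{structure}
Let $f\in\F_q[x_1,\dots,x_N]$ have degree at most $D$. There are finitely many
algebraic numbers $\alpha_i\in\mathbb{C}$ and integers $c_i$ such that
$$ \sum_{x\in\F_{q^r}^N}\chi_r(f(x))=\sum_i c_i\alpha_i^r
\qquad\text{for all } r\ge1, $$
and such that the following hold.
\begin{itemize}
\item[(a)] The sum $\sum_i|c_i|$ is bounded in terms of $N$ and $D$ alone.
\item[(b)] For each $i$ there is an integer $w_i$, the weight of $\alpha_i$,
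such that every conjugate of $\alpha_i$ over $\mathbb{Q}$ has absolute value
$q^{w_i/2}$.
\end{itemize}
\end{theorem}

Put $K=n(n-1)^{2d}$. Since $|\widehat{S}_j(m)|\le1$, Theorem \ref{decay} is
trivial for $q\le K+1$. We therefore assume that $q>K+1$. In particular, $q>n$.

Fix $j\in\F_q^*$ and $m\in\F_q^d$, where $m=0$ is allowed. For $r\ge1$ and
$u\in\F_{q^r}$, define
$$ U_r(u)=\sum_{t\in\F_{q^r}^*}\ \sum_{x\in\F_{q^r}^d}
\chi_r\big(t(\|x\|_n-u)-m\cdot x\big). $$
From $S_j(x)=q^{-1}\sum_{t\in\F_q}\chi(t(\|x\|_n-j))$ we get
$\widehat{S}_j(m)=q^{-1}\delta(m)+q^{-d-1}U_1(j)$. So we must show that
\begin{equation} \label{goal}
|U_1(j)|\lesssim q^{\frac{d+1}{2}}.
\end{equation}
We first check that this holds on average over the radius.

\begin{lemma} \label{average}
For every $r\ge1$,
$$ \sum_{u\in\F_{q^r}}|U_r(u)|^2\le(n-1)^{2d}q^{r(d+2)}. $$
\end{lemma}

\begin{proof}
We have $U_r(u)=\sum_t\chi_r(-tu)h(t)$, where $h(0)=0$ and
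$$ h(t)=\prod_{k=1}^d\ \sum_{s\in\F_{q^r}}\chi_r(ts^n-m_ks)
\qquad\text{for } t\ne0. $$
Theorem \ref{weil} gives $|h(t)|^2\le(n-1)^{2d}q^{rd}$. Now apply
(\ref{plancherel}).
\end{proof}

For each $\lambda\in\F_q^*$, the cyclotomic field $\mathbb{Q}(\chi(1))$ has an
automorphism sending $\chi(1)$ to $\chi(\lambda)$. Fix an extension
$\sigma_\lambda$ of it to the field of all algebraic numbers.

\begin{lemma} \label{galois}
For every $r\ge1$ and $\lambda\in\F_q^*$, we have
$\sigma_\lambda(U_r(j))=U_r(\lambda^nj)$.
\end{lemma}

\begin{proof}
The trace is $\F_q$-linear, so $\sigma_\lambda(\chi_r(z))=\chi_r(\lambda z)$.
Thus $\sigma_\lambda$ multiplies the phase in $U_r(j)$ by $\lambda$. In the
variables $y=\lambda x$ and $\tau=\lambda^{1-n}t$, the new phase is
\[ \lambda t(\|x\|_n-j)-\lambda\, m\cdot x
=\tau(\|y\|_n-\lambda^nj)-m\cdot y. \qedhere \]
\end{proof}

Since $j\ne0$, the map $\lambda\mapsto\lambda^nj$ is at most $n$-to-one. The
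two lemmas therefore give
\begin{equation} \label{conjugates}
\sum_{\lambda\in\F_q^*}|\sigma_\lambda(U_r(j))|^2\le Kq^{r(d+2)}
\qquad\text{for all } r\ge1.
\end{equation}

We finish with Hooley's argument. The sum $U_r(j)$ is the sum over all
$(t,x)\in\F_{q^r}^{d+1}$ minus the sum with $t=0$. Apply Theorem
\ref{structure} to these two sums and collect equal terms. This gives
\begin{equation} \label{expansion}
U_r(j)=\sum_i c_i\alpha_i^r \quad\text{for all } r\ge1,
\qquad \sum_i|c_i|\lesssim1,
\end{equation}
where the $c_i$ are nonzero integers and the $\alpha_i$ are distinct and
satisfy (b). If there are no terms, then $U_1(j)=0$. Otherwise let $w$ be the
largest of the weights $w_i$. Then $|U_1(j)|\lesssim q^{w/2}$, so it is enough
to prove that $w\le d+1$.

Suppose not. As $w$ is an integer, $w\ge d+2$. Fix $\lambda\in\F_q^*$ and put
$z_i=q^{-w/2}\sigma_\lambda(\alpha_i)$. By (b), the $z_i$ are distinct points
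of the closed unit disc, and at least one lies on the unit circle. By
(\ref{expansion}),
$$ q^{-rw}|\sigma_\lambda(U_r(j))|^2
=\sum_{i,k}c_ic_k\,(z_i\overline{z_k})^r. $$
The average of $(z_i\overline{z_k})^r$ over $1\le r\le R$ tends to $0$ as
$R\to\infty$, unless $z_i\overline{z_k}=1$. The latter happens exactly when
$i=k$ and $|z_i|=1$. Hence
$$ \lim_{R\to\infty}\frac1R\sum_{r=1}^R q^{-rw}|\sigma_\lambda(U_r(j))|^2
=\sum_{i:\,|z_i|=1}c_i^2\ \ge\ 1. $$
Sum this over the $q-1$ values of $\lambda$. By (\ref{conjugates}) and
$w\ge d+2$, the left sides add up to at most $K$. So $q-1\le K$, contrary to
our assumption. This proves (\ref{goal}), and with it Theorem \ref{decay}.
\qed

\begin{remark} \label{degenerate}
The proof makes no distinction between frequencies, while an argument by
Newton polyhedra must make one. For $d=2$, $n=3$ and $m=(1,1)$, the phase is
$$ tx_1^3+tx_2^3-x_1-x_2-jt. $$
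Assign degree $1$ to $x_1$ and $x_2$, and degree $-2$ to $t$. The first four
monomials have the maximal degree $1$, so they span a face of the Newton
polyhedron that avoids the origin. For $q>3$ their sum has a critical point at
$(t,x_1,x_2)=(\frac13,1,-1)$. Hence the nondegeneracy asserted in Section 7 of
the 2006 version of \cite{IK06} fails at this frequency. The Laurent
polynomial used there for the cubic case similarly has the face polynomial
$\sum_{k=1}^2(s_k+at^{-1}s_k^{-1})$, with $a=3^{-3}$, which is critical at
$(t,s_1,s_2)=(a,1,-1)$. By Theorem \ref{decay}, the Fourier estimates stated
in \cite{IK06} are nevertheless correct.
\end{remark}

\section{Proof of Theorem \ref{incidence} and Corollary \ref{twosets}}

By Fourier inversion,
$$ \#\{(x,y)\in E\times F:\|x-y\|_n=j\}
=q^{2d}\sum_m\overline{\widehat E(m)}\,\widehat F(m)\,\widehat{S}_j(m). $$
Replacing $\widehat{S}_j(m)$ by $q^{-1}\delta(m)$ gives the main term
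$q^{-1}\,\#E\cdot\#F$. By Theorem \ref{decay}, the Cauchy--Schwarz inequality
and Plancherel's formula, the error is
$$ \lesssim q^{2d}q^{-\frac{d+1}{2}}\sum_m|\widehat E(m)|\,|\widehat F(m)|
\le q^{\frac{d-1}{2}}\sqrt{\#E\cdot\#F}. $$
This is Theorem \ref{incidence}. If $\#E\cdot\#F\ge Cq^{d+1}$ with $C$ large
enough, the main term exceeds the error, and Corollary \ref{twosets} follows.
\qed

\end{document}
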